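\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,booktabs,xspace,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\vconn}{\textsc{v-conn}\xspace}
\newcommand{\stconn}{\textsc{st-v-conn}\xspace}
\newcommand{\ftreach}{\textsc{ft-reach}\xspace}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Near-Optimal Bounds for Vertex Connectivity of Streaming Tournaments}
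\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vertex connectivity of directed graphs in the streaming model. On general $n$-node digraphs, one pass requires $\Omega(n^2)$ space even for strong connectivity. On \emph{tournaments}, the degrees determine every edge cut, but they do not determine the vertex cuts. The algorithm of Chen, Cheung, Lin, and Tsai for $k$-vertex-connectivity uses $p$ passes and $\tO(k^{1-1/p}n^{1+1/p})$ space on tournaments, where $\tO(\cdot)$ hides polylog$(n)$ factors. For one pass, this bound is quadratic.

We settle the single-pass complexity of the problem, up to polylogarithmic factors. Our main result is a \emph{deterministic} single-pass algorithm that uses $\tO(kn)$ space and polynomial time. After the stream, it can report (i) whether the input is $k$-vertex-connected, (ii) the number of internally disjoint paths between any two nodes, capped at $k$, and (iii) the reachability relation after the failure of any $k$ nodes. It handles edge deletions and all semicomplete digraphs. Underlying it is a structural fact: $O(k\log n)$ fixed weighted degree sequences determine all vertex separations of order at most $k$.

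We complement the algorithm with an $\Omega(kn)$ lower bound that holds for randomized algorithms on insertion-only tournament streams. In particular, computing the vertex connectivity of a tournament exactly takes $\Omega(n^2)$ bits in one pass, whereas $O(n\log n)$ bits suffice for its edge connectivity.
\end{abstract}

\section{Introduction}

In the graph streaming model, edges arrive one at a time, and an algorithm must answer questions about the graph using far less memory than the graph occupies \cite{FKMSZ05}. Connectivity is among the best understood topics in this model. For undirected graphs, $k$-vertex-connectivity can be tested in one pass and $\tO(kn)$ space. This can be done deterministically if edges are only inserted \cite{CKT93,EGIN97}, and with randomization if they may also be deleted \cite{AS23}. The bound is tight up to logarithmic factors \cite{SW15}.

Directed graphs behave very differently, since reachability already takes $\Omega(n^2)$ space in one pass \cite{FKMSZ05}. Much of the work on streaming digraphs therefore concerns \emph{tournaments}, the orientations of complete graphs \cite{CGMV20,BJW22,GK24}. Ghosh and Kuchlous \cite{GK24} found the strongly connected components of a tournament in one pass by storing only its degrees, also called its \emph{score sequence}. Ghosh, Kuchlous, Mehra, and Mukhopadhyay \cite{GKMM26} studied which problems this sequence determines. They raised the question of designing streaming algorithms for tournament problems that are not invariant under reversing cycles, an operation that leaves all scores unchanged.

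Vertex connectivity is a basic problem of this kind. Scores would reveal whether deleting a set $Z$ destroys strong connectivity, provided that we knew the scores \emph{after} the deletion. But $Z$ is unknown during the stream, and it has $\binom{n}{k}$ possible values. Chen, Cheung, Lin, and Tsai \cite{CCLT26} gave randomized $p$-pass algorithms that compute $k$-vertex-connectivity certificates in $\tO(k^{1-1/p}\alpha n^{1+1/p})$ space, where $\alpha$ is the independence number. Even for tournaments, where $\alpha=1$, this is quadratic for one pass, and it reaches $\tO(kn)$ only with nearly logarithmically many passes. This leaves two questions: (i) ``\emph{what is the single-pass space complexity of $k$-vertex-connectivity on tournaments?}'' and (ii) ``\emph{is randomness needed to attain it?}''

In this work, we show that the complexity is $\tTheta(kn)$ and that randomness is not needed. Our algorithm fixes $\tO(k)$ weight functions on the vertices and maintains the weighted score sequence for each. We choose the functions so that, for \emph{every} set $Z$ of at most $k$ vertices, some linear combination of them is zero on $Z$ and positive elsewhere. Weighted scores are linear in the weights, so this combination can be formed after the stream. The zeros erase $Z$ from the graph, and positivity prevents the remaining edges across a cut from cancelling one another.

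\subsection{Our Contributions and Comparison to Prior Work}

Table~\ref{table:results} lists our results. Let $\kappa_G(s,t)$ be the maximum number of internally vertex-disjoint directed paths from $s$ to $t$ in $G$, and let $\kappa(G)=\min_{s\neq t}\kappa_G(s,t)$. For a parameter $k$ known in advance, we consider the following problems. The vertices $s,t$ and the set $Z$ may be chosen after the stream.

\begin{description}
\item \vconn: Given a digraph $G$, output $\min\{\kappa(G),k\}$.
\item \stconn: Given a digraph $G$ and distinct vertices $s,t$, output $\min\{\kappa_G(s,t),k\}$.
\item \ftreach: Given a digraph $G$, a set $Z$ of at most $k$ vertices, and $s,t\notin Z$, output whether $s$ reaches $t$ in $G-Z$.
\end{description}

\begin{table}[!ht]
\centering
\begin{tabular}{ccccc}
\toprule
{\bf Problem} & {\bf Passes} & {\bf Space} & {\bf Reference} & {\bf Notes}\\
\midrule
strong connectivity & $1$ & $O(n\log n)$ & \cite{GK24} & deterministic\\
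\vconn, \stconn & $p$ & $\tO(k^{1-1/p}n^{1+1/p})$ & \cite{CCLT26} & randomized; finds a certificate\\
\vconn, \stconn, \ftreach & $1$ & $\tO(kn)$ & Theorem~\ref{thm:main} & deterministic; polynomial time\\
\vconn, \stconn, \ftreach & $1$ & $\Omega(kn)$ & Theorem~\ref{thm:lb} & randomized; $k\leq n/6$\\
\bottomrule
\end{tabular}
\caption{Streaming bounds for vertex connectivity problems on tournaments.}
\label{table:results}
\end{table}

\mypar{Vertex connectivity and vertex failures} A digraph is \emph{semicomplete} if every two vertices are joined by at least one edge. Our main result applies to this whole class.

\begin{theorem}\label{thm:main}
There is a deterministic single-pass algorithm that solves \vconn, \stconn, and \ftreach on semicomplete digraphs in polynomial time and $\tO(kn)$ space, including the space used in post-processing. The stream may contain both insertions and deletions.
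\end{theorem}

For comparison, consider combining known tools. One can run the algorithm of \cite{GK24} on random vertex subsets of density about $1/k$, as Guha, McGregor, and Tench \cite{GMT15} do for undirected graphs. A union bound over the failure sets then calls for $O(k^3\log n)$ subsets. The result is a randomized $\tO(k^2n)$-space algorithm, which saves nothing once $k\geq\sqrt n$. Theorem~\ref{thm:main} removes both the extra factor of $k$ and the randomness.

\mypar{Equivalent digraphs and almost-tournaments} By solving one linear program, we can turn our summary into an explicit digraph that has exactly the same vertex separations of order at most $k$ as the input (Theorem~\ref{thm:equiv}). This extends to digraphs that are $r$ edge modifications away from a tournament. There the summary has $\tO(kn+r)$ bits, which is again optimal up to polylogarithmic factors (Corollaries~\ref{cor:close} and~\ref{cor:close-lb}). The digraph we construct need not be a subgraph of the input. Thus, unlike \cite{CCLT26}, we compute connectivities and separations, but not a sparse subgraph containing the disjoint paths.

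\mypar{Lower bounds} Each of the three problems needs $\Omega(kn)$ space in one pass (Theorem~\ref{thm:lb}). In a tournament, the number of edges leaving a set $U$ is $\sum_{u\in U}\dout(u)-\binom{|U|}{2}$, so edge connectivity needs only $O(n\log n)$ bits whatever its value. Taking $k=\lfloor n/6\rfloor$ therefore separates the two kinds of connectivity by a nearly linear factor.

\subsection{Other Related Work}

The characterization of strong tournaments by their scores is classical \cite{HM66}. Our cut identity (Lemma~\ref{lem:identity}) is a weighted, bilinear form of the degree identity that \cite{GK24} use for semicomplete digraphs. We also use their method of finding the non-adjacent pairs of an almost-tournament by sparse recovery.

A space of functions containing, for each $k$-set, a nonnegative function that vanishes exactly on that set corresponds to a $k$-\emph{neighborly polytope}. Donoho and Tanner \cite{DT05} connected such polytopes to the recovery of sparse nonnegative vectors. Our construction first confines the zeros to a small set and then uses linear independence on that set. This follows an argument of Khajehnejad, Dimakis, Xu, and Hassibi \cite{KDXH11}. The set systems that we use for the first step are closely related to the list-disjunct matrices of group testing \cite{INR10}.

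Recovering an equivalent graph from a sketch by convex programming appears in the de-sparsification technique of Assadi, Khanna, and Putterman \cite{AKP25}. Our space-efficient post-processing uses Pilipczuk's observation \cite{Pil13} that degrees nearly locate the small separations of a semicomplete digraph. It also uses the standard high-degree rule for vertex cover, which Chitnis et al.~\cite{CCEHMMV16} applied in dynamic streams.

\section{Preliminaries}

\mypar{Notation and Terminology} All digraphs have vertex set $V=[n]$, no loops, and no parallel edges. Both $(u,v)$ and $(v,u)$ may be present. We assume $1\leq k<n$, and logarithms are to base $2$. The \emph{skeleton} of a digraph is the simple undirected graph of its adjacent pairs.

\begin{definition}[Separation]
A \emph{separation} of a digraph is a partition $(U,Z,W)$ of $V$, with parts allowed to be empty, such that no edge goes from $W$ to $U$. Its \emph{order} is $|Z|$. Two digraphs on $V$ are \emph{$k$-equivalent} if they have the same separations of order at most $k$.
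\end{definition}

\begin{fact}[Menger's theorem; see \cite{BG09}]\label{fact:menger}
For distinct vertices $s,t$ of $G=(V,E)$, the value $\kappa_G(s,t)$ is the minimum of $|Z|+\mathbf 1[(s,t)\in E]$ over all partitions $(U,Z,W)$ with $s\in W$ and $t\in U$ in which no edge other than $(s,t)$ goes from $W$ to $U$. Also, $\kappa(G)\geq k$ if and only if $G-Z$ is strongly connected whenever $|Z|<k$.
\end{fact}

The next lemma expresses our problems in terms of separations.

\begin{lemma}\label{lem:witness}
Let $s,t$ be distinct vertices of $G=(V,E)$.
\begin{enumerate}
\item[(a)] For $Z\subseteq V\setminus\{s,t\}$, the vertex $s$ fails to reach $t$ in $G-Z$ if and only if $G$ has a separation $(U,Z,W)$ with $s\in W$ and $t\in U$.
\item[(b)] Suppose $\kappa_G(s,t)<k$, and let $(U,Z,W)$ attain the minimum in Fact~\ref{fact:menger}. Let $\mathcal S$ consist of
\[
(U\setminus\{t\},\,Z\cup\{t\},\,W)\qquad\text{and}\qquad(U,\,Z\cup\{s\},\,W\setminus\{s\}),
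\]
together with $(U,Z,W)$ if $(s,t)\notin E$. The members of $\mathcal S$ are separations of $G$ of order at most $k$. If they are all separations of a digraph $G'$, then $\kappa_{G'}(s,t)\leq\kappa_G(s,t)$.
\end{enumerate}
Consequently, $k$-equivalent digraphs have the same answers to \vconn, \stconn, and \ftreach.
\end{lemma}

\begin{proof}
For (a), such a separation blocks all paths from $s$ to $t$ in $G-Z$. Conversely, if there is no path, take $W$ to be the set reachable from $s$ in $G-Z$.

For (b), the first assertion holds because $|Z|\leq k-1$ and only $(s,t)$ can go from $W$ to $U$ in $G$. An edge of $G'$ from $W$ to $U$ must have head $t$, by the first separation, and tail $s$, by the second. If $(s,t)\notin E$, then the third separation shows that $(s,t)$ is not an edge of $G'$ either. Now apply Fact~\ref{fact:menger} to $G'$.

The final claim follows by applying (a) and (b) to each of the two digraphs.
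\end{proof}

\mypar{The Graph Streaming Model} The algorithm knows $n$ and $k$ and reads a sequence of edge insertions and deletions. Any promise on the input refers to the final digraph. Space is measured in bits. We use the following tools.

\begin{fact}[Explicit dispersers \cite{TUZ07}]\label{fact:disperser}
There is a constant $\gamma>0$ such that, for all $L\leq n$, there are $d=\mathrm{polylog}(n)$, $D\geq \gamma Ld/\log^3 n$, and sets $N(1),\ldots,N(n)\subseteq[D]$ of size at most $d$, for which the union of any $L$ of the sets has size at least $D/2$. Each set is computable in $\mathrm{polylog}(n)$ time.
\end{fact}

\begin{fact}[Sparse recovery by Reed--Solomon syndrome decoding; see \cite{MS77}]\label{fact:sparse}
There is a deterministic linear sketch of $O(r\log m)$ bits from which any $x\in\{-1,0,1\}^m$ with at most $r$ nonzero entries can be recovered in polynomial time.
\end{fact}

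\mypar{The Communication Model} In $\textsc{index}_m$, Alice has $x\in\{0,1\}^m$ and Bob has $i\in[m]$. Alice sends one message, and Bob must output $x_i$ with probability at least $2/3$.

\begin{fact}[\cite{Abl96}]\label{fact:index}
Every randomized protocol for $\textsc{index}_m$ communicates $\Omega(m)$ bits.
\end{fact}

\section{Streaming Algorithms for Vertex Separations and Applications}

We construct the weight functions in Section~\ref{sec:weights}. In Section~\ref{sec:equiv}, we show that the resulting scores determine all small separations. Section~\ref{sec:lowspace} then explains how to answer queries without exceeding the size of the summary, which proves Theorem~\ref{thm:main}.

\subsection{Choosing the Weight Functions}\label{sec:weights}

Polynomials of degree $2k$ have the vanishing property that we want, as $\prod_{z\in Z}(v-z)^2$ shows. However, their values have $\Theta(k\log n)$ bits, which would cost another factor of $k$ in space. We use two families of small-valued functions instead.

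\begin{definition}[Bucket system]
Suppose each vertex $v$ is given a set $N(v)\subseteq[D]$ of at most $d$ \emph{buckets}. For $S\subseteq V$ and $J\subseteq[D]$, write
\[
N(S)=\bigcup_{v\in S}N(v),\qquad \cl(J)=\{v\in V: N(v)\subseteq J\}.
\]
We call $N$ a \emph{$(d,D,L)$-bucket system} if $|\cl(J)|<L$ whenever $|J|\leq 11kd$.
\end{definition}

\begin{lemma}\label{lem:buckets}
(a) There is a bucket system with $d=\lceil\log n\rceil$, $D=44kd$, and $L=45k$. (b) A bucket system with $d=\mathrm{polylog}(n)$ and $D,L=\tO(k)$ can be constructed deterministically in polynomial time and $\tO(n)$ space.
\end{lemma}

\begin{proof}
For (a), form each $N(v)$ from $d$ independent uniform elements of $[D]$. Fix $J$ with $|J|\leq 11kd=D/4$. Any given $L$ vertices all lie in $\cl(J)$ with probability at most $4^{-dL}$. By a union bound, the construction fails with probability at most $2^Dn^L4^{-dL}\leq 2^{D-dL}=2^{-kd}<1$.

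For (b), set $L=\lceil 23k\log^3 n/\gamma\rceil$. If $L\leq n$, use Fact~\ref{fact:disperser}. Any $L$ vertices occupy at least $D/2>11kd$ buckets, so this is a bucket system. They also occupy at most $Ld$ buckets, so $D\leq 2Ld=\tO(k)$. If $L>n$, then $n=\tO(k)$, and we use the $(1,n,11k+1)$-bucket system $N(v)=\{v\}$.
\end{proof}

Fix a bucket system and a prime $P$ with $2n<P\leq 4n$. Our family $\cH$ consists of the $D+L$ integer-valued functions
\[
\chi_j(v)=\mathbf 1[j\in N(v)]\quad(j\in[D]),\qquad\qquad \rho_i(v)=(v^i\bmod P)\quad(0\leq i<L).
\]

\begin{lemma}[Interpolation]\label{lem:interp}
Let $X\subseteq V$ with $|X|\leq L$.
\begin{enumerate}
\item[(a)] For each $z\in X$, some integer combination $q_{z,X}$ of the $\rho_i$ satisfies $q_{z,X}(v)\equiv\mathbf 1[v=z]\pmod P$ for all $v\in X$. Its coefficients can be found in polynomial time and $O(L\log n)$ space.
\item[(b)] Every real function on $X$ is the restriction of a real combination of the $\rho_i$.
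\end{enumerate}
\end{lemma}

\begin{proof}
The vertices are distinct modulo $P$, so (a) is Lagrange interpolation over $\mathbb F_P$. For (b), the integer matrix $(\rho_i(v))_{v\in X,\,0\leq i<|X|}$ reduces modulo $P$ to a nonsingular Vandermonde matrix. Its determinant is therefore a nonzero integer.
\end{proof}

\begin{lemma}\label{lem:vanish}
For every $Z\subseteq V$ with $|Z|\leq k$, the real span of $\cH$ contains a function $p$ that is zero on $Z$ and strictly positive on $V\setminus Z$.
\end{lemma}

\begin{proof}
Let $J=N(Z)$ and $X=\cl(J)$. Then $Z\subseteq X$, and $|X|<L$ because $|J|\leq kd$. The function $p_0=\sum_{j\notin J}\chi_j$ is zero on $X$ and at least $1$ outside $X$. By Lemma~\ref{lem:interp}(b), the span contains a function $q$ that is $0$ on $Z$ and $1$ on $X\setminus Z$. Take $p=p_0+\delta q$, where $\delta>0$ satisfies $\delta|q(v)|<1$ for all $v$.
\end{proof}

\subsection{Finding an Equivalent Digraph}\label{sec:equiv}

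\subsubsection{Tournaments and Other Semicomplete Digraphs}

We prove the following theorem using Algorithm~\ref{alg:main}.

\begin{theorem}\label{thm:equiv}
There is a deterministic single-pass algorithm that, given a semicomplete digraph $G$, stores an $\tO(kn)$-bit summary from which a digraph $k$-equivalent to $G$ can be computed in polynomial time. With the bucket system of Lemma~\ref{lem:buckets}(a), the summary has $O(kn\log^2 n)$ bits.
\end{theorem}

It costs nothing to carry out the analysis for an arbitrary skeleton. Fix one, and let $e(u,v)=e(v,u)\in\{0,1\}$ indicate adjacency in it, with $e(u,u)=0$.

\begin{definition}[Fractional orientation]
A \emph{fractional orientation} of the skeleton is a function $a:V\times V\to\mathbb R$ such that $a(u,v)=-a(v,u)$ and $|a(u,v)|\leq e(u,v)$. Its \emph{edge weights} and its \emph{$h$-scores}, for $h:V\to\mathbb R$, are
\[
c(u,v)=e(u,v)+a(u,v)\geq 0,\qquad\qquad \sigma_h(u)=\sum_{v\in V}a(u,v)h(v).
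\]
We write $G[a]$ for the digraph whose edges are the pairs $(u,v)$ with $c(u,v)>0$.
\end{definition}

A digraph $G=(V,E)$ gives the fractional orientation $a_G(u,v)=\mathbf 1[(u,v)\in E]-\mathbf 1[(v,u)\in E]$ of its own skeleton. Here $c(u,v)$ is $0$ if $(u,v)\notin E$, it is $1$ if both directions are present, and it is $2$ otherwise. In particular, $G[a_G]=G$.

\begin{algorithm}[!ht]
\caption{Computing a $k$-equivalent digraph in one pass}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input}: Updates to the edges of a semicomplete digraph $G$
\Statex \underline{\textbf{Initialize}:}
\State Construct $\cH$, and set $\sigma_h(v)\gets 0$ for all $h\in\cH$ and $v\in V$
\Statex \underline{\textbf{Process} (edge $(u,v)$, with $\Delta=1$ for an insertion and $\Delta=-1$ for a deletion):}
\For{$h\in\cH$}
\State $\sigma_h(u)\gets\sigma_h(u)+\Delta\cdot h(v)$; \quad $\sigma_h(v)\gets\sigma_h(v)-\Delta\cdot h(u)$
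\EndFor
\Statex \underline{\textbf{Post-processing}:}
\State By linear programming, find a fractional orientation $a'$ of the skeleton whose $h$-scores are $\sigma_h$ for all $h\in\cH$
\State Output $G[a']$
\end{algorithmic}
\end{algorithm}

For $U\subseteq V$ and functions $p,q$ on $V$, define a weighted count of the edges entering $U$ by
\begin{equation}\label{eq:gamma}
\Gamma_U(p,q)=\sum_{u\in U,\;w\notin U}c(w,u)\bigl(p(u)q(w)+q(u)p(w)\bigr).
\end{equation}

\begin{lemma}[Cut identity]\label{lem:identity}
For every fractional orientation,
\[
\Gamma_U(p,q)=\sum_{u\in U,\;w\notin U}e(u,w)\bigl(p(u)q(w)+q(u)p(w)\bigr)-\sum_{u\in U}\bigl(p(u)\sigma_q(u)+q(u)\sigma_p(u)\bigr).
\]
Hence, for $p$ and $q$ in the span of $\cH$, the value $\Gamma_U(p,q)$ is determined by the skeleton and the scores $(\sigma_h)_{h\in\cH}$.
\end{lemma}

\begin{proof}
Put $\varphi(u,w)=p(u)q(w)+q(u)p(w)$. The second sum equals $\sum_{u\in U}\sum_{w\in V}a(u,w)\varphi(u,w)$. Since $\varphi$ is symmetric and $a$ is antisymmetric, the terms with $w\in U$ cancel. The right-hand side is thus
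\[
\sum_{u\in U,\;w\notin U}\bigl(e(u,w)-a(u,w)\bigr)\varphi(u,w),
\]
and $e(u,w)-a(u,w)=c(w,u)$. The last claim holds because $\sigma_h$ is linear in $h$.
\end{proof}

\begin{lemma}\label{lem:same}
Let $a$ and $a'$ be fractional orientations of the same skeleton with the same $h$-scores for every $h\in\cH$. Then $G[a]$ and $G[a']$ are $k$-equivalent.
\end{lemma}

\begin{proof}
Fix a partition $(U,Z,W)$ with $|Z|\leq k$, and let $p$ be the function that Lemma~\ref{lem:vanish} provides for $Z$. As $p$ vanishes on $Z$,
\[
\Gamma_U(p,p)=2\sum_{u\in U,\;w\in W}c(w,u)\,p(u)\,p(w).
\]
In this sum, every $c(w,u)$ is nonnegative and every $p(u)p(w)$ is positive. So the sum is zero exactly when $(U,Z,W)$ is a separation. By Lemma~\ref{lem:identity}, it takes the same value for $a$ and for $a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Algorithm~\ref{alg:main} maintains the scores of $a_G$. These are $n(D+L)$ integers of absolute value at most $4n^2$, so they occupy $O(n(D+L)\log n)$ bits. The bucket system itself takes $O(nd\log D)$ bits. Lemma~\ref{lem:buckets} now gives both space bounds.

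The skeleton is the complete graph, so the linear program is known. It has polynomial size, and $a_G$ is feasible for it. We can therefore find an exact rational solution $a'$ in polynomial time. By Lemma~\ref{lem:same}, $G[a']$ is $k$-equivalent to $G[a_G]=G$.
\end{proof}

\subsubsection{Generalization to Almost-Tournaments}

Following \cite{GK24}, call a digraph \emph{$r$-close to a tournament} if at most $r$ of its vertex pairs are either non-adjacent or joined in both directions.

\begin{corollary}\label{cor:close}
There is a deterministic single-pass algorithm that, given a digraph $G$ that is $r$-close to a tournament, stores an $\tO(kn+r)$-bit summary from which a digraph $k$-equivalent to $G$ can be computed in polynomial time.
\end{corollary}

\begin{proof}
For each unordered pair, let $x_{\{u,v\}}$ be $1$ minus the number of edges between $u$ and $v$. At the end of the stream, $x$ has entries in $\{-1,0,1\}$, at most $r$ of them nonzero. We recover it using Fact~\ref{fact:sparse}. The entries equal to $1$ are the non-adjacent pairs, so we learn the skeleton. Then we run the post-processing of Algorithm~\ref{alg:main} on this skeleton and apply Lemma~\ref{lem:same}.
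\end{proof}

\subsection{Post-Processing in the Same Space}\label{sec:lowspace}

The linear program has $\Theta(n^2)$ variables, so solving it may take more working memory than the summary occupies. We now avoid this for semicomplete digraphs. Throughout this subsection, $G=(V,E)$ is semicomplete, $c$ and $\Gamma$ refer to $a_G$, and the summary also includes all indegrees and outdegrees.

The plan has two parts. The degrees locate a separation up to $O(k)$ vertices. Given such an approximate location, the weighted scores let us test any edge that could cross the separation.

\begin{definition}[Window]
A \emph{window} is a partition $(A,Y,B)$ of $V$ with $|Y|\leq 5k$. A separation $(U,Z,W)$ is \emph{compatible} with it if $|Z|\leq k$ and $U\cap B=W\cap A=\emptyset$.
\end{definition}

For $0\leq i,j\leq n$, let $A'=\{v:\dout(v)\geq n-i\}$ and $B'=\{v:\din(v)\geq n-j\}$. Define the partition $\Pi_{i,j}=(A,Y,B)$ by $A=A'\setminus B'$, $B=B'\setminus A'$, and $Y=V\setminus(A\cup B)$.

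\begin{lemma}\label{lem:window}
Let $(U,Z,W)$ be a separation of $G$ of order at most $k$. Then $\Pi_{|U|,|W|}=(A,Y,B)$ is a window with $|Y|\leq 5k-2$, and the separation is compatible with it.
\end{lemma}

\begin{proof}
A vertex of $W$ has no out-neighbor in $U$, so its outdegree is at most $n-|U|-1$. Hence $W\cap A'=\emptyset$, and symmetrically $U\cap B'=\emptyset$. This gives $W\cap A=U\cap B=\emptyset$. It also gives $U\cap A'\subseteq A$ and $W\cap B'\subseteq B$, so
\[
Y\subseteq Z\cup(U\setminus A')\cup(W\setminus B').
\]
A vertex $u\in U\setminus A'$ has outdegree at most $|W|+|Z|-1$. Since $G$ is semicomplete, $u$ has an edge to every vertex of $W$. So $u$ has at most $k-1$ out-neighbors in $U$. A semicomplete digraph on $m$ vertices has a vertex of outdegree at least $(m-1)/2$, and therefore $|U\setminus A'|\leq 2k-1$. Symmetrically, $|W\setminus B'|\leq 2k-1$.
\end{proof}

\begin{lemma}\label{lem:oracle}
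Given the summary and a window $(A,Y,B)$, we can do one of the following in polynomial time and $\tO(kn)$ space:
\begin{enumerate}
\item[(a)] report correctly that no separation of $G$ is compatible with the window; or
\item[(b)] answer adjacency queries to a digraph $G^*\supseteq G$ on $V$ such that every compatible separation of $G$ is a separation of $G^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We evaluate all values of $\Gamma$ by Lemma~\ref{lem:identity}. All congruences are modulo $P$.

\mypar{Step 1: Covering the edges from $B$ to $A$} Start with $J=N(Y)$. While there are buckets $i,j\notin J$, possibly equal, with $\Gamma_A(\chi_i,\chi_j)>0$, add both to $J$.

For $i,j\notin J$, the functions $\chi_i$ and $\chi_j$ vanish on $Y$. By \eqref{eq:gamma}, $\Gamma_A(\chi_i,\chi_j)>0$ therefore holds exactly when some edge from $B$ to $A$ has one endpoint in bucket $i$ and the other in bucket $j$. If $(U,Z,W)$ is a compatible separation, then every edge from $B$ to $A$ has an endpoint in $Z$. In that case, every iteration adds a new bucket of $N(Z)$ to $J$. So if there are more than $kd$ iterations, we stop with outcome (a).

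Otherwise the loop ends with $|J|\leq 5kd+2kd=7kd$. Set
\[
X=\cl(J),\qquad A^\circ=A\setminus X,\qquad B^\circ=B\setminus X.
\]
Then $|X|<L$ and $Y\subseteq X$, so $(A^\circ,X,B^\circ)$ is a partition of $V$. Every vertex outside $X$ has a bucket outside $J$. Since the loop has ended,
\begin{equation}\label{eq:noedge}
\text{no edge of $G$ goes from $B^\circ$ to $A^\circ$.}
\end{equation}

\mypar{Step 2: Finding the light vertices} Let $\Out(v)$ be the set of out-neighbors of $v$ in $A^\circ$, and let $\In(v)$ be the set of its in-neighbors in $B^\circ$. Fix $z\in X$ and $i\notin J$, and note that $\chi_i$ vanishes on $X$. By \eqref{eq:noedge}, every edge entering $A^\circ$ has its tail in $X$, and every edge entering $A^\circ\cup X$ has its head in $X$. Substituting in \eqref{eq:gamma} gives
\[
\Gamma_{A^\circ}(\chi_i,q_{z,X})\equiv\sum_{u\in\Out(z)}c(z,u)\chi_i(u),\qquad
\Gamma_{A^\circ\cup X}(\chi_i,q_{z,X})\equiv\sum_{w\in\In(z)}c(w,z)\chi_i(w).
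\]
Both sums are integers between $0$ and $2n<P$, so we learn them exactly. In particular, we can compute the sets $N(\Out(z))\setminus J$ and $N(\In(z))\setminus J$.

Call $w\in X\cup B^\circ$ a \emph{light tail} if $|N(\Out(w))\setminus J|\leq kd$. Call $u\in X\cup A^\circ$ a \emph{light head} if $|N(\In(u))\setminus J|\leq kd$. By \eqref{eq:noedge}, $\Out(w)$ is empty for $w\in B^\circ$ and $\In(u)$ is empty for $u\in A^\circ$. Thus we can recognize all light tails and light heads.

\mypar{Step 3: Testing an edge from a light tail to a light head} Let $w$ be a light tail and $u\neq w$ a light head. Compute
\[
J'=J\cup N(\{u,w\})\cup N(\Out(w))\cup N(\In(u)),\qquad X'=\cl(J').
\]
We have $|J'|\leq 7kd+2d+2kd\leq 11kd$, so $|X'|<L$. The set $X'$ contains $X\cup\{u,w\}\cup\Out(w)\cup\In(u)$. Let $p=q_{u,X'}$, $q=q_{w,X'}$, and $C=A^\circ\cup\{u\}$, so that $w\notin C$. We claim that
\begin{equation}\label{eq:edge}
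\Gamma_C(p,q)\equiv c(w,u).
\end{equation}
An edge $(y,x)$ entering $C$ contributes $c(y,x)\bigl(p(x)q(y)+q(x)p(y)\bigr)$ to the left-hand side. There are two cases.

\begin{itemize}
\item Suppose $x=u$. Then $p(x)\equiv 1$ and $q(x)\equiv 0$. As $y\notin A^\circ$, we have $y\in X\cup\In(u)\subseteq X'$, and so $q(y)\equiv\mathbf 1[y=w]$. These edges contribute $c(w,u)$ in total, modulo $P$.
\item Suppose $x\neq u$. Then $x\in A^\circ$, so $y\in X$ by \eqref{eq:noedge}. As $y\neq u$, we have $p(y)\equiv 0$. Also $q(y)\equiv 0$ unless $y=w$. If $y=w$, then $x\in\Out(w)\subseteq X'$, and so $p(x)\equiv 0$. These edges contribute nothing modulo $P$.
\end{itemize}
This proves \eqref{eq:edge}. Since $c(w,u)\in\{0,1,2\}$ and $P>2$, it tells us whether $(w,u)\in E$.

\mypar{Step 4: Defining $G^*$} For distinct $w$ and $u$, let $(w,u)$ be an edge of $G^*$ unless $w$ is a light tail, $u$ is a light head, and $(w,u)\notin E$. Then $G^*\supseteq G$, and Steps 2 and 3 answer adjacency queries to $G^*$.

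Let $(U,Z,W)$ be a compatible separation of $G$, and take $w\in W$. Since $W\cap A=\emptyset$, we have $w\in X\cup B^\circ$, and $\Out(w)$ is disjoint from $W$. The set $\Out(w)$ is also disjoint from $U$, because no edge goes from $W$ to $U$. Hence $\Out(w)\subseteq Z$, and $w$ is a light tail. Symmetrically, every vertex of $U$ is a light head. It follows that $G^*$ has no edge from $W$ to $U$, as outcome (b) requires.

Every step takes polynomial time. Apart from the summary, we hold only a constant number of vertex sets, bucket sets, and coefficient vectors at any moment, which takes $O((n+D+L)\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the explicit bucket system of Lemma~\ref{lem:buckets}(b). During the stream, maintain the degrees and the counters of Algorithm~\ref{alg:main}.

\mypar{\ftreach} Apply Lemma~\ref{lem:oracle} to each partition $\Pi_{i,j}$ that is a window, one at a time. Answer ``unreachable'' if and only if $s$ fails to reach $t$ in $G^*-Z$ for one of the resulting digraphs $G^*$. If $s$ reaches $t$ in $G-Z$, then it does so in every $G^*-Z$, since $G^*\supseteq G$. Otherwise Lemma~\ref{lem:witness}(a) gives a separation $(U,Z,W)$ with $s\in W$ and $t\in U$. By Lemmas~\ref{lem:window} and~\ref{lem:oracle}, it is also a separation of one of the digraphs $G^*$.

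\mypar{\stconn} For each $\Pi_{i,j}$, move $t$ into the middle part, and apply Lemma~\ref{lem:oracle} if the result is a window. Output the smallest of $k$ and the values $\kappa_{G^*}(s,t)$ obtained. Since $G^*\supseteq G$, the output is at least $\min\{\kappa_G(s,t),k\}$.

For the other direction, suppose $\kappa_G(s,t)<k$, and take $(U,Z,W)$ and $\mathcal S$ from Lemma~\ref{lem:witness}(b). Apply Lemma~\ref{lem:window} to the separation $(U\setminus\{t\},Z\cup\{t\},W)$, and then move $t$ into the middle part. We obtain one of the windows $(A,Y,B)$ that the algorithm tries, since $|Y|\leq 5k-1$. It satisfies $U\cap B=W\cap A=\emptyset$, so every member of $\mathcal S$ is compatible with it. Hence Lemma~\ref{lem:oracle} has outcome (b), and every member of $\mathcal S$ is a separation of $G^*$. Lemma~\ref{lem:witness}(b) gives $\kappa_{G^*}(s,t)\leq\kappa_G(s,t)$.

\mypar{\vconn} Take the minimum of the answers to \stconn over all ordered pairs.

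\medskip
Given adjacency queries, graph search runs in polynomial time and $O(n\log n)$ space. So does the augmenting-path algorithm for $\kappa_{G^*}(s,t)$, because a family of internally disjoint paths has $O(n)$ edges. There are $O(n^2)$ partitions $\Pi_{i,j}$, so the total time is polynomial and the total space is $\tO(kn)$.
\end{proof}

\section{Lower Bounds for Vertex Connectivity on Tournaments}

We now show that the linear dependence on $k$ cannot be improved, even with randomness and without deletions.

\begin{theorem}\label{thm:lb}
For $1\leq k\leq n/6$, every randomized single-pass algorithm for \vconn, \stconn, or \ftreach on insertion-only tournament streams requires $\Omega(kn)$ space.
\end{theorem}

\begin{proof}
We reduce from $\textsc{index}_m$ with $m=k(n-5k)\geq kn/6$. Partition $V$ into sets $K,R,S_0,T_0$ of sizes $k$, $n-5k$, $2k$, $2k$. Alice encodes her input in the orientations of the $m$ pairs between $K$ and $R$. Bob's index is a pair $(x,y)\in K\times R$. He defines
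\[
S=S_0\cup\{x\},\qquad T=T_0\cup\{y\},\qquad Z=K\setminus\{x\},\qquad R'=R\setminus\{y\}.
\]

On each of $S$ and $T$, Bob places a copy of the tournament on $\mathbb Z_{2k+1}$ in which $i$ has edges to $i+1,\ldots,i+k$. This tournament stays strongly connected when at most $k-1$ vertices are deleted, because each surviving vertex has an edge to the next survivor in cyclic order. Bob then adds all edges
\begin{itemize}
\item from $S$ to $Z$, and from $Z$ to $T_0$;
\item from $T$ to $R'$, and from $R'$ to $S_0$;
\item from $T$ to $S$, except on the pair $\{x,y\}$, which Alice has oriented.
\end{itemize}
He orients the pairs inside $Z$ and inside $R'$ arbitrarily. Every pair has now been oriented exactly once, so the result is a tournament $G$. Fix $s\in S_0$ and $t\in T_0$.

First suppose that Alice's edge is $(y,x)$. Then no edge goes from $S\cup R'$ to $T$, so $(T,Z,S\cup R')$ is a separation of order $k-1$. Hence $s$ does not reach $t$ in $G-Z$, and $\kappa(G)\leq\kappa_G(s,t)\leq k-1$.

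Now suppose that her edge is $(x,y)$, and delete any set $F$ of at most $k-1$ vertices. Both $S\setminus F$ and $T\setminus F$ are strongly connected. The sets $S_0\setminus F$ and $T_0\setminus F$ are nonempty, so $T\setminus F$ reaches $S\setminus F$. The $k$ sets $\{x,y\}$ and $\{z\}$, for $z\in Z$, are disjoint, so $F$ misses one of them. That set provides a path from $S\setminus F$ to $T\setminus F$. Finally, each surviving vertex of $Z\cup R'$ has both an in-neighbor and an out-neighbor in $(S_0\cup T_0)\setminus F$. So $G-F$ is strongly connected. Hence $s$ reaches $t$ in $G-Z$, and $\kappa_G(s,t)\geq\kappa(G)\geq k$.

Thus each of the three problems reveals Bob's bit. Alice runs the streaming algorithm on her edges and sends its memory to Bob, who completes the pass. The bound follows from Fact~\ref{fact:index}.
\end{proof}

\begin{corollary}
Computing $\kappa(G)$ exactly for a tournament $G$ in one pass requires $\Omega(n^2)$ space.
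\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lb} with $k=\lfloor n/6\rfloor$.
\end{proof}

\begin{corollary}\label{cor:close-lb}
For $k\leq n/6$ and $r\leq\binom n2$, solving \vconn in one pass on digraphs that are $r$-close to a tournament requires $\Omega(kn+r)$ space.
\end{corollary}

\begin{proof}
The first term comes from Theorem~\ref{thm:lb}. For the second, \vconn determines whether the input is strongly connected. Ghosh and Kuchlous \cite{GK24} proved that deciding this in one pass on digraphs that are $r$-close to a tournament takes $\Omega(n+r)$ space.
\end{proof}

\section{Implications for Communication Complexity and Graph Theory}

We close with consequences outside the streaming model.

\subsection{Communication Complexity}

\begin{theorem}
Let $k\leq n/6$, and suppose that the edges of a tournament are divided between Alice and Bob. The deterministic and the randomized one-way communication complexities of \vconn, \stconn, and \ftreach are all $\tTheta(kn)$, where Bob holds any query vertices and the failure set.
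\end{theorem}

\begin{proof}
For the upper bound, Alice sends the summary of Theorem~\ref{thm:main} for her edges. The lower bound is the reduction in the proof of Theorem~\ref{thm:lb}.
\end{proof}

The counters of a vertex depend only on its incident edges, which gives a distributed algorithm.

\begin{theorem}
Suppose that each vertex of a semicomplete digraph knows its incident edges. There is a deterministic one-round protocol in which every vertex broadcasts $O(k\log^2 n)$ bits, after which every vertex can determine all separations of order at most $k$.
\end{theorem}

\begin{proof}
Fix the bucket system of Lemma~\ref{lem:buckets}(a). Vertex $v$ broadcasts $(\sigma_h(v))_{h\in\cH}$, and Lemma~\ref{lem:same} applies.
\end{proof}

\subsection{Combinatorial Graph Theory}

One score sequence determines the strong components of a tournament \cite{HM66}. The analogue for vertex deletions needs only $O(k\log n)$ weighted score sequences.

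\begin{theorem}
For all $1\leq k<n$, there is an integer matrix $H$ with $n$ rows, $O(k\log n)$ columns, and entries in $[0,4n]$ that has the following property. If two digraphs on $[n]$ have the same skeleton, and their adjacency matrices $M_1,M_2$ satisfy
\[
(M_1-M_1^{\top})H=(M_2-M_2^{\top})H,
\]
then they have the same reachability relation after the deletion of any set of at most $k$ vertices.
\end{theorem}

\begin{proof}
Let the columns of $H$ be the functions in $\cH$ for the bucket system of Lemma~\ref{lem:buckets}(a). The matrix equation says that the two digraphs have the same $h$-scores for all $h\in\cH$. Apply Lemmas~\ref{lem:same} and~\ref{lem:witness}.
\end{proof}

\end{document}
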